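\documentclass[11pt]{article}

\usepackage{amsmath,amsfonts,amsthm,amssymb}
\usepackage{enumerate}
\usepackage{a4wide}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prp}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\R}{{\mathbb R}}
\renewcommand{\AA}{{\mathcal A}}
\newcommand{\PP}{{\mathcal P}}
\newcommand{\HH}{{\mathcal H}}
\newcommand{\HZ}{\mathrm{HZ}}
\newcommand{\sk}{\mathrm{sk}}
\newcommand{\SH}{\mathrm{SH}}
\newcommand{\HF}{\mathrm{HF}}
\newcommand{\spec}{\mathrm{spec}}
\newcommand{\di}{\mathrm{d}}
\newcommand{\p}{\partial}
\newcommand{\x}{\times}

\title{A short proof of the Benedetti--Kang bound\\ on the relative Hofer--Zehnder capacity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
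Benedetti and Kang showed that the $\pi_1$-sensitive Hofer--Zehnder capacity of a Liouville domain $W$ relative to its skeleton is at most the capacity $c_{\SH^+}(W)$ coming from positive symplectic homology. We give a short proof of their theorem, including its control on the action. We use the Liouville flow to move the given Hamiltonian into the direct system that defines symplectic homology. The theorem then follows from the monotonicity of an action selector and the intermediate value theorem, and no Floer homology group has to be computed.
\end{abstract}

\section{Periodic orbits on Liouville domains}\label{sec:intro}
This paper gives a new proof of the main theorem of Benedetti and Kang \cite{BK22}. The statements are in Section \ref{s:results}. We first recall where the theorem comes from and compare the two arguments.

\subsection{From almost existence to relative capacities}
By the work of Struwe \cite{Str90} and of Hofer and Zehnder \cite{HZ94}, almost every regular level of a proper Hamiltonian on $\R^{2n}$ carries a periodic orbit. The reason is that a Hamiltonian supported in a fixed bounded set has a non-constant periodic orbit of period at most one as soon as its oscillation is large. Ginzburg and G\"urel \cite{GG04} studied the corresponding threshold for Hamiltonians which are extremal near a prescribed compact set. Biran, Polterovich and Salamon \cite{BPS03} and Weber \cite{Web06} did the same for non-contractible orbits in cotangent bundles.

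For a Liouville domain, Irie \cite{Iri14} bounded the absolute Hofer--Zehnder capacity using either the vanishing of symplectic homology or its product; see \cite{Rod25,BS26} for recent results of these two kinds. The theorem of Benedetti and Kang assumes instead that positive symplectic homology does not vanish, and it bounds the capacity relative to the skeleton. We know of no earlier proof other than theirs.

\subsection{Barriers and action selectors}
Following \cite{GG04}, Benedetti and Kang place the Hamiltonian between two radial barriers of different slopes. They identify the filtered Floer homology of each barrier with a filtered symplectic homology group, and the continuation map between the barriers with the map that enlarges the action window \cite[Lemma 3.1 and Proposition 4.1]{BK22}. This requires the invariance of filtered Floer homology along a cofinal sequence of homotopies with growing slope, a further homotopy that slides the upper barrier to the boundary, and three commutative diagrams.

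We need neither the upper barrier nor these identifications. After rescaling and adding a constant, the Hamiltonian becomes a function $K\geq0$ on the completion that vanishes on all of $W$. For a convex radial function $h$ that is negative on $W$, the Floer homology of $K+h$ then maps to $\SH^+(W)$ by the definition of a direct limit. If $\rho$ denotes the first action level at which such a map is non-zero, the proof is the chain
\[
c_{\SH^+}(W)\leq\rho(K+h)\leq\rho(h)<h^*(a),
\]
where $h^*$ is the Legendre transform of $h$ and $a$ is slightly larger than $c_{\SH^+}(W)$. The first two inequalities are formal, and the third comes from the intermediate value theorem. A long linear piece in $h$ ensures that $\rho(K+h)$ comes from an orbit of $K$.

The individual tools are known. The inequality $h\leq K+h$ is the lower half of the comparison in \cite{GG04,BK22}. The number $\rho$ is a variant of the spectral invariants of \cite{Vit92,Sch00,FS07,Iri14}, and combining continuity with spectrality is the usual way to estimate them. Proposition \ref{p:radial} is a weak form of the familiar correspondence between Hamiltonian and contact action filtrations, see for instance \cite{CGGM23}, and we prove it directly. Rescaling by the Liouville flow is Polterovich's symplectic contraction \cite{Pol14} run backwards. Separating actions by sending a corner of the Hamiltonian far away goes back to Viterbo \cite{Vit99}. Our contribution is the way these tools are combined.

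\section{Statement of main results}\label{s:results}
Let $(W,\lambda)$ be a Liouville domain with completion $(\widehat W,\hat\lambda)$ and Liouville flow $\phi_Y^t$. We put $W^\delta:=\phi_Y^{\log\delta}(W)$ for $\delta>0$, so that the skeleton is $W_\sk=\bigcap_{\delta>0}W^\delta$. On $\widehat W\setminus W_\sk\cong\p W\x(0,\infty)$ we have $\hat\lambda=r\lambda|_{\p W}$, where $r$ is the second coordinate. The periods of the closed Reeb orbits on $\p W$ form a closed, nowhere dense subset $\spec(R_\lambda)$ of $\R$, contained in $(0,\infty)$.

We use the conventions of \cite{BK22}:
\[
\di\hat\lambda(X_H,\cdot)=-\di H,\qquad \AA_H(x)=\int_0^px^*\hat\lambda-\int_0^pH(t,x(t))\,\di t
\]
for a loop $x$ of period $p$. We write $\PP_1^o(H)$ for the set of contractible one-periodic orbits of $H$ and $\spec(H)$ for the set of their actions.

For a compact set $Z\subset W\setminus\p W$, let $\widetilde\HH(W,Z)$ be the set of smooth functions $H\colon S^1\x W\to\R$ that have compact support in $S^1\x(W\setminus\p W)$ and satisfy $H=\min H<0$ near $S^1\x Z$. For $a\in(0,\infty]$, the relative capacity of \cite{BK22} is
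\[
\widetilde c^{\,o}_\HZ(W,Z,a):=\sup\big\{-\min H\ \big|\ H\in\widetilde\HH(W,Z),\ \ \spec(H)\cap(-\min H,-\min H+a]=\varnothing\big\}.
\]
The positive symplectic homology $\SH^+(W)$ in the class of contractible loops and its capacity $c_{\SH^+}(W)$ are recalled in Section \ref{ss:SH}.

\begin{thm}[Benedetti and Kang, {\cite[Theorem 2.2]{BK22}}]\label{t:main}
Every Liouville domain $W$ satisfies
\[
\widetilde c^{\,o}_\HZ(W,W_\sk,a)\leq c_{\SH^+}(W)\qquad\forall a\in\big[c_{\SH^+}(W),\infty\big].
\]
The right-hand side is finite exactly when $\SH^+(W)\neq0$, and in this case the following hold.
\begin{enumerate}[(a)]
\item Let $\Sigma\subset W\setminus\p W$ be a hypersurface bounding a compact region with $W_\sk$ in its interior. Let $(\Sigma_\tau)$ be a thickening of $\Sigma$, that is, the slices of a tubular neighborhood in $W\setminus(\p W\cup W_\sk)$, with $\tau$ increasing outwards. Then for almost every $\tau$ the hypersurface $\Sigma_\tau$ carries a periodic orbit that is contractible in $W$.
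\item Suppose that only finitely many one-periodic orbits of $H\in\widetilde\HH(W,W_\sk)$ have both a torsion free-homotopy class and action above $-\min H$. Then for each large prime $p$, there is a contractible, non-constant, non-iterated $p$-periodic orbit of $H$ with action above $-p\min H$. With or without the finiteness assumption, $H$ has infinitely many distinct contractible, non-constant periodic orbits.
\end{enumerate}
\end{thm}

We deduce this from a more precise statement.

\begin{thm}\label{t:window}
Suppose that $c:=c_{\SH^+}(W)$ is finite, and let $\delta\in(0,1)$. Every $H\in\widetilde\HH(W,W^\delta)$ with $-\min H>(1-\delta)c$ has an orbit $x\in\PP_1^o(H)$ such that
\[
\delta c\leq\AA_H(x)+\min H\leq c.
\]
\end{thm}

\begin{rmk}
Theorem \ref{t:window} gives $\widetilde c^{\,o}_\HZ(W,W^\delta,a)\leq(1-\delta)c$ for all $a\geq c$. This inequality is stated in \cite[Remark 2.4]{BK22} for all $a\geq(1-\delta)c$, but it can fail for $a<c$. Indeed, let $W\subset\R^2$ be the disc of area one, so that $c=1$, and let $a<1$. Pick $r_0<1$ larger than $\delta$ and $(1+a)/2$. Set $H=k(r)-1$, where $k=0$ for $r\leq r_0$, $k=1$ near $r=1$, and $k$ is first convex and then concave. A one-periodic orbit with $k'(r)=j\in\Z$ has $\AA_H+\min H=jr-k(r)$. This number is at most $0$ for $j=0$ and at least $2r_0-1>a$ for $j\geq2$. For $j=1$ it is at least $r_0>a$ on the convex part and at most $0$ on the concave part. Hence $\widetilde c^{\,o}_\HZ(W,W^\delta,a)\geq1$.
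\end{rmk}

\subsection*{Organization of the paper}
Section \ref{sec:Floer} recalls the definitions and introduces the selector $\rho$. Both theorems are proved in Section \ref{sec:proofs}. No result of \cite{BK22} is used.

\section{Floer homology and an action selector}\label{sec:Floer}
We fix a positive number $\epsilon$ smaller than every element of $\spec(R_\lambda)$. All homology groups have coefficients in $\Z_2$ and are built from contractible loops.

\subsection{Hamiltonian Floer homology}
We consider smooth Hamiltonians $F\colon S^1\x\widehat W\to\R$ that equal $br+\mathrm{const}$ for large $r$, with slope $b\in[0,\infty)\setminus\spec(R_\lambda)$. For these, $\spec(F)$ is compact and nowhere dense. Let $\HH$ be the set of all such $F$ with
\[
b>0,\qquad F|_{S^1\x W}<0,\qquad\epsilon\notin\spec(F).
\]
For $F\in\HH$ and $q\in(\epsilon,\infty]\setminus\spec(F)$, the group $\HF^{(\epsilon,q)}(F)$ is the homology of the Floer complex generated by the orbits with action in $(\epsilon,q)$ of a small nondegenerate perturbation of $F$. We use only three properties, which are part of the construction, see \cite{Vit99} or \cite[Section 2.2]{Iri14}.
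\begin{itemize}
\item[(F1)] For $q\leq q'$, the inclusion of complexes induces a map $\HF^{(\epsilon,q)}(F)\to\HF^{(\epsilon,q')}(F)$. It is an isomorphism if $[q,q']$ is disjoint from $\spec(F)$. Likewise, $\HF^{(\epsilon,q)}(F)=0$ if $[\epsilon,q]$ is disjoint from $\spec(F)$.
\item[(F2)] For $F\leq F'$ there are continuation maps $\HF^{(\epsilon,q)}(F)\to\HF^{(\epsilon,q)}(F')$. They are functorial and commute with the maps in (F1).
\item[(F3)] Subtracting a constant $\theta\geq0$ from $F$ raises all actions by $\theta$ and does not change the Floer equation. Thus, if $[\epsilon-\theta,\epsilon]$ is disjoint from $\spec(F)$, the groups $\HF^{(\epsilon,q+\theta)}(F-\theta)$ and $\HF^{(\epsilon,q)}(F)$ come from the same complex. For $q=\infty$, the continuation map between them is the identity.
\end{itemize}

\subsection{Symplectic homology and the selector}\label{ss:SH}
For $q\in(\epsilon,\infty]\setminus\spec(R_\lambda)$, the group $\SH^{(\epsilon,q)}(W)$ is the direct limit of $\HF^{(\epsilon,q)}(F)$ over all $F\in\HH$ with $q\notin\spec(F)$. By definition, $\SH^+(W)=\SH^{(\epsilon,\infty)}(W)$ and
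\[
c_{\SH^+}(W)=\inf\big\{q\ \big|\ \SH^{(\epsilon,q)}(W)\to\SH^+(W)\text{ is non-zero}\big\}\in[\epsilon,\infty].
\]
We make the same definition for a single Hamiltonian $F\in\HH$. Consider the composition
\[
\jmath_F^q\colon\HF^{(\epsilon,q)}(F)\longrightarrow\HF^{(\epsilon,\infty)}(F)\longrightarrow\SH^+(W),
\]
whose second arrow is the canonical map to the direct limit, and set
\[
\rho(F):=\inf\big\{q\ \big|\ \jmath_F^q\neq0\big\}\in[\epsilon,\infty].
\]

\begin{lem}\label{l:rho}
The function $\rho$ has the following properties.
\begin{enumerate}[(a)]
\item $c_{\SH^+}(W)=\inf_{F\in\HH}\rho(F)$.
\item If $F\leq F'$, then $\rho(F')\leq\rho(F)$.
\item If $\rho(F)$ is finite, then $\rho(F)\in\spec(F)$.
\item If $\theta\geq0$ and $[\epsilon-\theta,\epsilon]$ is disjoint from $\spec(F)$, then $\rho(F-\theta)\leq\rho(F)+\theta$.
\end{enumerate}
\end{lem}
\begin{proof}
The images of the maps defining $c_{\SH^+}(W)$ and $\rho(F)$ grow with $q$. Hence we may discard any closed, nowhere dense set of values of $q$ without changing the infima. The image of $\SH^{(\epsilon,q)}(W)$ in $\SH^+(W)$ is the union of the images of the maps $\jmath_F^q$, which gives (a). By (F2), the map $\jmath_F^q$ factors through $\jmath_{F'}^q$, which gives (b). By (F1), the image of $\jmath_F^q$ is zero for $q$ near $\epsilon$ and is constant on each interval disjoint from $\spec(F)$, which gives (c). Finally, (F3) identifies $\jmath_{F-\theta}^{q+\theta}$ with $\jmath_F^q$, which gives (d).
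\end{proof}

\subsection{Convex radial Hamiltonians}
Let $h\colon(0,\infty)\to\R$ be smooth, convex, constant on $(0,1]$, and affine of slope $b\in(0,\infty)\setminus\spec(R_\lambda)$ for large $r$. We view $h(r)$ as a Hamiltonian on $\widehat W$. Its Legendre transform
\[
h^*(T):=\max_{r\geq1}\big(Tr-h(r)\big),\qquad T\in[0,b],
\]
is strictly increasing and satisfies $h^*(T)\geq T-h(1)$, with equality for $T=0$. The constant orbits of $h$ have action $h^*(0)$. Any other one-periodic orbit lies on a level $r$ with $T:=h'(r)\in\spec(R_\lambda)$, and by convexity its action $rh'(r)-h(r)$ equals $h^*(T)$. Therefore
\begin{equation}\label{e:spec}
\spec(h)\subset\big\{h^*(T)\ \big|\ T\in\{0\}\cup\spec(R_\lambda),\ T<b\big\}.
\end{equation}
We call $h$ a \emph{profile} if $-\epsilon<h(1)<0$. By \eqref{e:spec}, a profile satisfies
\begin{equation}\label{e:gaps}
\spec(h)\cap(-h(1),\epsilon]=\varnothing,\qquad h^*(a)\notin\spec(h)\quad\forall a\in(0,b)\setminus\spec(R_\lambda).
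\end{equation}
In particular, profiles belong to $\HH$.

\section{Proofs of the main results}\label{sec:proofs}
Throughout this section we write $c:=c_{\SH^+}(W)$. We begin with the estimate for profiles.

\begin{prp}\label{p:radial}
For every $a\in(c,\infty)\setminus\spec(R_\lambda)$ there is $b\in(a,\infty)\setminus\spec(R_\lambda)$ such that every profile $h$ of slope $b$ satisfies $\rho(h)<h^*(a)$.
\end{prp}
\begin{proof}
By Lemma \ref{l:rho}.(a) there is $F\in\HH$ with $\rho(F)<a$. Since $F$ is negative near $S^1\x W$ and grows linearly, it lies below a profile $h_0$ of some slope $b>a$. Then
\[
\rho(h_0)\leq\rho(F)<a<h_0^*(a).
\]
Let $h_1$ be any profile of slope $b$, and consider the profiles $h_u:=(1-u)h_0+uh_1$ for $u\in[0,1]$. The difference $h_1-h_0$ is bounded, so $\theta:=\sup|h_u-h_v|$ is a fixed multiple of $|u-v|$. Suppose that $\theta<\epsilon+\min\{h_0(1),h_1(1)\}$. Then \eqref{e:gaps} and Lemma \ref{l:rho}.(b),(d) give
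\[
\rho(h_v)\leq\rho(h_u-\theta)\leq\rho(h_u)+\theta,
\]
and the same holds with $u$ and $v$ exchanged. Hence $\rho(h_u)$ is finite and continuous in $u$. So is $h_u^*(a)$, because $|h_u^*(a)-h_v^*(a)|\leq\theta$. These two functions of $u$ never agree: the first lies in $\spec(h_u)$ by Lemma \ref{l:rho}.(c), and the second does not by \eqref{e:gaps}. By the intermediate value theorem, the strict inequality at $u=0$ persists up to $u=1$.
\end{proof}

\subsection{Proof of Theorem \ref{t:window}}
\emph{Step 1: rescaling.} Extend $H$ by zero to $\widehat W$. Put $s:=1/\delta$ and $\psi:=\phi_Y^{\log s}$, and define $K$ by
\[
K(t,\psi(z)):=s\big(H(t,z)-\min H\big).
\]
Since $\psi^*\hat\lambda=s\hat\lambda$, the map $x\mapsto\psi\circ x$ is a bijection from the orbits of $H$ to those of $K$, and $\AA_K(\psi\circ x)=s(\AA_H(x)+\min H)$. The orbits of $H$ outside $W$ have $\AA_H+\min H<0$. It is therefore enough to prove that
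\begin{equation}\label{e:goal}
\spec(K)\cap[c,sc]\neq\varnothing.
\end{equation}
By the assumptions on $H$, there is $s_0\in(1,s)$ such that
\[
K\geq0,\qquad K=0\ \text{ on }W,\qquad K=m\ \text{ on }\{r\geq s_0\},\qquad\text{where } m:=-s\min H>(s-1)c.
\]

\emph{Step 2: the radial function.} Take $a>c$ outside $\spec(R_\lambda)$ and so close to $c$ that $sa-m<c$. Let $b$ be given by Proposition \ref{p:radial}. As $\spec(R_\lambda)$ is closed, there is $L>s$ such that $L(T-a)>m$ for every $T\in\spec(R_\lambda)$ with $T>a$. Consider the continuous, piecewise linear function that vanishes on $(0,s]$, has slope $a$ on $[s,L+1]$, and has slope $b$ afterwards. Rounding its two corners, we get a smooth convex function $h$ of slope $b$ with
\[
h=0\ \text{ on }(0,s_0],\qquad h(r)=a(r-s)\ \text{ near }r=L.
\]
Then $h^*(a)=sa$, whereas for $T\in\spec(R_\lambda)\cap(a,b)$ we have
\[
h^*(T)\geq TL-h(L)=sa+L(T-a)>sa+m.
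\]
By \eqref{e:spec}, no orbit of $h$ has action in $(sa,sa+m]$. Now $K+h$ equals $K$ on $W^{s_0}$ and equals $h+m$ on $\{r\geq s_0\}$, and its flow preserves both regions. The actions of the orbits in the second region avoid the interval $(sa-m,sa]$, which contains $[c,sa]$. Hence
\begin{equation}\label{e:onlyK}
\spec(K+h)\cap[c,sa]\subset\spec(K).
\end{equation}

\emph{Step 3: the selector.} Since $\spec(K+h)$ is nowhere dense, there are arbitrarily small $\eta\in(0,\epsilon)$ with $\epsilon\notin\spec(K+h-\eta)$. For these $\eta$, the function $h-\eta$ is a profile of slope $b$, and $K+h-\eta\in\HH$ because $K$ vanishes on $W$. As $K\geq0$, Lemma \ref{l:rho}.(a),(b) and Proposition \ref{p:radial} yield
\[
c\leq\rho(K+h-\eta)\leq\rho(h-\eta)<(h-\eta)^*(a)=sa+\eta.
\]
By Lemma \ref{l:rho}.(c), the compact set $\spec(K+h)$ meets $[c-\eta,sa]$. Letting $\eta\to0$, we see that it meets $[c,sa]$. By \eqref{e:onlyK}, so does the compact set $\spec(K)$. Letting $a\to c$ in the complement of $\spec(R_\lambda)$, we obtain \eqref{e:goal}. \qed

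\subsection{Proof of Theorem \ref{t:main}}
Every class in $\SH^+(W)$ lies in the image of some $\jmath_F^q$ with $q<\infty$, because $\spec(F)$ is bounded. By Lemma \ref{l:rho}.(a), the number $c$ is therefore finite exactly when $\SH^+(W)\neq0$. If $c=\infty$, there is nothing more to prove, so let $c<\infty$.

By compactness, each $H\in\widetilde\HH(W,W_\sk)$ belongs to $\widetilde\HH(W,W^\delta)$ for some $\delta\in(0,1)$. If $-\min H>c$, then Theorem \ref{t:window} provides $x\in\PP_1^o(H)$ with
\begin{equation}\label{e:orbit}
0<\AA_H(x)+\min H\leq c.
\end{equation}
This proves that $\widetilde c^{\,o}_\HZ(W,W_\sk,a)\leq c$ for every $a\geq c$. The orbit $x$ is non-constant, since constant loops have action at most $-\min H$.

Statements (a) and (b) follow from \eqref{e:orbit} by known arguments, which we include for completeness. The first is the monotonicity argument of \cite{Str90,HZ94}, in the relative form of \cite[Theorem 2.14]{GG04}. The second is the iteration argument of \cite[Proposition 2.1]{BK22}.

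\medskip
(a) Let $B_\tau$ be the region bounded by $\Sigma_\tau$. Let $\gamma(\tau)$ be the supremum of $-\min H$ over all autonomous $H\in\widetilde\HH(W,W_\sk)$ that are supported in the interior of $B_\tau$ and for which $\PP_1^o(H)$ consists of constant loops. The function $\gamma$ is non-decreasing, and it is at most $c$ by \eqref{e:orbit}. So for almost every $\tau$ there is $C>0$ such that $\gamma(\tau+\eta)<\gamma(\tau)+C\eta$ for all small $\eta>0$.

Fix such a $\tau$, and choose $H$ as in the definition of $\gamma(\tau)$ with $-\min H>\gamma(\tau)-C\eta$. Let $f$ be a smooth function that equals $-2C\eta$ on $B_\tau$, is supported in the interior of $B_{\tau+\eta}$, and in between depends only on the thickening parameter, with derivative in $[0,3C]$. Since $-\min(H+f)>\gamma(\tau+\eta)$, there is a non-constant orbit $x_\eta\in\PP_1^o(H+f)$. By the choice of $H$, it lies in $B_{\tau+\eta}\setminus B_\tau$. It therefore solves $\dot x_\eta=T_\eta X(x_\eta)$ with $0<T_\eta\leq3C$, where $X$ is the Hamiltonian vector field of the thickening parameter. As $X$ has no zeros near the compact set $\Sigma_\tau$, the periods $T_\eta$ are bounded away from zero. By the Arzel\`a--Ascoli theorem, the loops $x_\eta$ converge along a sequence $\eta\to0$ to a periodic orbit on $\Sigma_\tau$, which is again contractible in $W$.

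\medskip
(b) Let $p$ be a prime with $-p\min H>c$. Applying \eqref{e:orbit} to the Hamiltonian $pH(pt,z)$, we find a contractible, non-constant $p$-periodic orbit $x$ of $H$ with $0<\AA_H(x)+p\min H\leq c$. If $x$ is iterated, it is the $p$-th iterate of a one-periodic orbit $y$. The class of $y$ is then torsion, and
\[
0<\AA_H(y)+\min H\leq c/p.
\]
Under the finiteness assumption, no such $y$ exists once $p$ is large. This proves the first assertion and gives infinitely many orbits. If the assumption fails, there are infinitely many non-constant one-periodic orbits in torsion classes, and each of them has a contractible iterate. \qed

\end{document}
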